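\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}{Corollary}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Id}{Id}

\title[One-bit sigma-delta modulators]{Invariant tiles and mean square error\\ of one-bit sigma-delta modulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mean square error of a one-bit sigma-delta modulator of any order $m\ge2$ decays exactly as $N^{-2m-1}$ in the length $N$ of the filter. This holds for almost every linear quantization rule, almost every constant input, and every bounded orbit. For the same rules we characterize the orbits that fill a single tile. We also show that the single tile property fails for an open set of linear rules of order three.
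\end{abstract}

\maketitle

\section{Introduction}

Sigma-delta modulation has been used for analog-to-digital conversion since the 1960s. A modulator of order $m$ turns a real number into a sequence of digits by means of $m$ integrators and a quantizer in a feedback loop. The number is then recovered as a weighted average of about $N$ consecutive digits. Engineers usually estimate the accuracy of this procedure by treating the error of the quantizer as white noise, which predicts a mean square error of order $N^{-2m-1}$. The system, however, is a deterministic piecewise affine map, and it is not clear why the prediction should be correct.

Gray~\cite{Gray} analyzed the first order rigorously, and He, Kuhlmann and Buzo~\cite{HKB} treated the so-called ideal modulators of higher order. In these cases the state is given by an explicit formula, at the price of an $m$-bit quantizer. For one-bit quantizers even the boundedness of orbits is a delicate matter. Stable one-bit schemes of every order were constructed by Daubechies and DeVore~\cite{DD}; see also~\cite{G}. Boundedness alone gives the estimate $O(N^{-2m})$.

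G\"unt\"urk and Thao~\cite{GT1} observed that the attractors of second order modulators tile the plane, and verified this for three particular schemes. In~\cite{GT2} they proved that, in any order, the attractor of a stable scheme with irrational input is a union of finitely many $\Z^m$-tiles, up to a null set. \emph{Assuming} that there is just one tile, they developed a spectral theory of the error, whose conclusions depend on the regularity of that tile. They remarked that practical schemes seem always to have a single tile, showed a picture with two tiles for a cubic rule, and asked for a characterization of the single tile case. Thus two questions were left open. When is there a single tile? And does the law $N^{-2m-1}$ hold for one-bit modulators of high order? To our knowledge, the law has not been established for any one-bit modulator of order three or more.

The first question also appears in the theory of piecewise translations. Tiling attractors were found for error diffusion on acute simplices~\cite{ANSTW} and for the chairman assignment problem~\cite{BCCSY}. Volk~\cite{V} proved that the attractor of a piecewise translation of $\R^m$ with $m+1$ rationally independent vectors covers the corresponding torus an integer number of times, and asked whether this number is always one.

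In this paper we answer both questions for all linear rules that satisfy an explicit non-resonance condition. The limit set of a bounded orbit turns out to be a finite union of polytopes. It need not be a single tile, and it is one exactly when the dynamics has no subharmonics. Whatever the number of tiles is, they fit together into an \emph{unbranched} covering of the torus. This gives a formula for the state, and the law $N^{-2m-1}$ follows.

The mechanism is elementary. We follow together all the orbits in the limit set that are congruent modulo~$\Z^m$. As in the two-point motion of double rotations studied by Gorodetski and Kleptsyn~\cite{GK}, their differences feel the partition only when its boundary separates them. Under the non-resonance condition, a perturbation pushes only one of these orbits across the boundary at a time. The other orbits keep their destinations, so the perturbed one has to keep its own as well. A counting argument of this kind was used by Barge~\cite{B} for Pisot substitution tilings. We also use Volk's observation that the attractor is a trivial covering over a small ball, and the splitting of the spectrum from~\cite{GT2}. We prove both in the form that we need.

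\section{Main Results}

\subsection{General setting}

Let $L$ be the lower triangular $m\times m$ matrix whose entries on and below the diagonal are equal to~$1$. Let $\one=(1,\dots,1)$, and let $\be_1,\dots,\be_m$ be the standard basis. A \emph{linear rule} consists of a linear form $\ell$ on $\R^m$ and a threshold $c\in\R$. The one-bit modulator with input $x$ is the system
\begin{equation}\label{eq:M}
u_{n+1}=M(u_n)=Lu_n+(x-q_n)\one, \qquad
q_n=\begin{cases}1,& \ell(u_n)\ge c,\\ 0,& \ell(u_n)<c.\end{cases}
\end{equation}
The threshold is arbitrary, so it may depend on~$x$. {\it Whenever we discuss the system~\eqref{eq:M}, we assume that $m\ge2$ and that $x$ is irrational.} We write $e(t)=e^{2\pi i t}$, and $\|t\|$ for the distance from a real number $t$ to~$\Z$.

Let $\phi_N(j)$ be the coefficient of $t^j$ in $N^{-m-1}(1+t+\dots+t^{N-1})^{m+1}$. This is the usual $\mathrm{sinc}^{m+1}$ filter. The \emph{mean square error} of an orbit is
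$$
\mathcal{E}_N=\lim_{J\to\infty}\frac1J\sum_{n=0}^{J-1}\Big|x-\sum_j\phi_N(j)\,q_{n+j}\Big|^2 .
$$
Denote by $v_n$ the last coordinate of $u_n$. Its \emph{spectral measure} $\mu$ on $\T=\R/\Z$ is defined by
$$
\int_{\T} e(k\theta)\,d\mu(\theta)=\lim_{J\to\infty}\frac1J\sum_{n=0}^{J-1}v_{n+k}v_n, \qquad k\ge0.
$$
The existence of these limits will be a part of our results.

\begin{Def}\label{d:nonres}
Let $(u_n)$ be a bounded orbit of~\eqref{eq:M}, and let $K$ be its \emph{limit set}, that is, the set of its accumulation points. The orbit is \emph{non-resonant} if $\ell(\be_m)\ne0$ and $\ell(k)\ne0$ for every nonzero integer vector $k\in K-K$.
\end{Def}

If the coefficients of $\ell$ are linearly independent over $\mathbb{Q}$, as they are for almost every~$\ell$, then all bounded orbits are non-resonant. For orbits in a given ball, the definition excludes only finitely many hyperplanes in the space of forms.

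\subsection{The mean square error}

Our first result confirms the predicted rate.

\begin{Thm}\label{t:mse}
Let $(u_n)$ be a bounded non-resonant orbit of~\eqref{eq:M}. Then $\mu$ exists and is the sum of a pure point measure and a measure $\rho(\theta)\,d\theta$, where $\rho$ is continuous and $\rho(0)>0$. If, in addition,
\begin{equation}\label{eq:dioph}
\sum_{n\ge1}\frac1{n^4\|nx\|^2}<\infty,
\end{equation}
then
$$
\lim_{N\to\infty}N^{2m+1}\mathcal{E}_N=\binom{2m}{m}\rho(0)\in(0,\infty).
$$
\end{Thm}

Condition~\eqref{eq:dioph} holds if $\|nx\|\ge \mathrm{const}\cdot n^{-\tau}$ for some $\tau<3/2$. In particular, it holds for almost every $x$ and, by Roth's theorem, for all algebraic irrationals.

The next example, based on the standard $\ell^1$ stability criterion (see~\cite{G}), shows that the theorem applies in every order.

\begin{Ex}
Fix $m\ge2$ and $0<\eta<1/2$. There is a nonempty open set of forms $\ell$ such that the orbit of $u_0=0$ is bounded for all $x\in[\eta,1-\eta]$, with $c=\frac12-x$.

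Indeed, set $v_n=0$ for $n\le0$, and let $(Bv)_n=v_{n-1}$. The $j$th coordinate of $u_n$ is $((1-B)^{m-j}v)_n$, and $((1-B)^mv)_{n+1}=x-q_n$. Hence the formula
$$
\ell(u_n)=\big(A(B)v-(1-B)^mv\big)_{n+1}
$$
identifies linear forms with polynomials $A$ of degree at most $m$ with $A(0)=1$. Suppose that $A$ has no zeros in the closed unit disc, and that the Taylor coefficients of $h(t)=(1-t)^m/A(t)$ satisfy $\sum|h_i|<2+2\eta$. This is an open condition on~$A$. For $\eps=A(B)v$ we have
$$
\eps_{n+1}=x+\ell(u_n)-q_n,\qquad \ell(u_n)=-\sum_{i\ge1}h_i\,\eps_{n+1-i}.
$$
By induction, $x+\ell(u_n)\in[-\frac12,\frac32]$ and $|\eps_{n+1}|\le\frac12$. Thus $v=A(B)^{-1}\eps$ is bounded.

To find one such $A$, start with $h=1-t$, whose coefficients have $\ell^1$ norm~$2$. Multiply it successively by $m-1$ factors of the form $\frac{1-t}{1-bt}=1-\frac{(1-b)t}{1-bt}$ with $0<b<1$. If $h=(1-t)g$, such a factor increases the norm by at most $2(1-b)\sum|g_i|$, which is as small as we wish for $b$ close to~$1$.
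\end{Ex}

\subsection{One tile or several}

Let $\tT z=Lz+x\one$ be the system without feedback. The coordinates of $\tT^nz$ are explicit polynomials in~$n$. Theorem~\ref{t:mse} rests on the fact that these polynomials determine the state of the modulator.

We call a set an \emph{$r$-fold tile} if its translates by $\Z^m$ cover almost every point exactly $r$ times. For $r=1$ we speak of a \emph{single tile}.

\begin{Thm}\label{t:formula}
Let $(u_n)$ be a bounded non-resonant orbit of~\eqref{eq:M}. Its limit set $K$ is a finite union of convex polytopes, and is an $r$-fold tile for some $r\ge1$. For $Q=r!$ there are $n_0\ge0$ and $Q\Z^m$-periodic maps $F_a:\R^m\to K$, $a\in\Z/Q\Z$, such that
\begin{equation}\label{eq:formula}
u_{n_0+n}=F_{n\bmod Q}\big(\tT^nu_{n_0}\big)\qquad\text{for all } n\ge0.
\end{equation}
The difference $F_a(z)-z$ takes values in $\Z^m$. In any bounded region it is locally constant outside finitely many hyperplanes, none of which is parallel to~$\be_m$.
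\end{Thm}

We will see that $M$ is invertible almost everywhere on $K$, so it preserves the Lebesgue measure there. The eigenvalues of this measure-preserving system detect the single tile case.

\begin{Thm}\label{t:single}
Under the assumptions of Theorem~\ref{t:formula}, the set $K$ is a single tile if and only if every eigenvalue of $(K,\Leb,M)$ has the form $e(nx)$, $n\in\Z$. Otherwise there is a subharmonic eigenvalue $e(sx+t)$ with $(s,t)\in\mathbb{Q}^2\setminus\Z^2$. If the interior of $K$ is connected, then $K$ is a single tile.
\end{Thm}

Subharmonics do occur, and cannot be removed by perturbing the rule. Hence the single tile assumption of~\cite{GT2} does not follow from linearity and stability, even for the limit set of one orbit.

\begin{Thm}\label{t:example}
Let $m=3$, and let $x>0$ be a sufficiently small irrational number. Take $c=0$ and
$$
\ell(z)=a_1z_1+a_2xz_2+a_3x^2z_3,\qquad \text{where}\quad |a_1-\tfrac18|,\ |a_2-1|,\ |a_3-1|<x .
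$$
Then there is a nonempty open set of initial states whose orbits are bounded and whose limit sets are not single tiles.
\end{Thm}

\begin{Rem}
Theorems~\ref{t:mse}--\ref{t:single} say nothing about resonant orbits, which may occur when the coefficients of $\ell$ are small integers. We also do not know whether a linear rule of order two can produce more than one tile.
\end{Rem}

\subsection{General piecewise affine maps}

The covering property holds in a wider setting. In this subsection and in the proof of Theorem~\ref{t:cover}, let $m\ge1$, and let $\tT z=Lz+\omega$ be any affine map with $L\in GL_m(\Z)$ that induces a minimal homeomorphism $T$ of~$\T^m$. Let $\pi:\R^m\to\T^m$ be the projection. Consider
$$
M(u)=\tT u+d(u),
$$
where $d:\R^m\to\Z^m$ is locally constant outside a closed nowhere dense set~$S$.

\begin{Def}\label{d:inv}
Let $K\subset\R^m$ be compact and nonempty, and put $S_K=S\cap K$. We call $K$ \emph{invariant} if
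$$
M(K\setminus S)\subset K\subset M(K\setminus S)\cup\big(\tT S_K+\Z^m\big).
$$
We call $K$ \emph{transversal} if, for all $n\ge0$ and $k\in\Z^m$ with $(n,k)\ne(0,0)$, the set $\{z\in S_K\mid \tT^nz+k\in S_K\}$ has zero $(m-1)$-dimensional Hausdorff measure.
\end{Def}

A point $y\in\T^m$ is \emph{generic} if its two-sided $T$-orbit avoids $\pi S_K$, and $z\in\R^m$ is generic if $\pi z$ is. Generic points are dense by Baire's theorem, and have full measure if $\Leb(S)=0$. A function defined on the generic points of an open set $O$ will be called \emph{locally constant on $O$} if every point of $O$, generic or not, has a neighborhood on whose generic points the function is constant. Such a function extends uniquely to a locally constant function on all of~$O$.

\begin{Thm}\label{t:cover}
Let $K$ be invariant and transversal. There is $r\ge1$ such that, for generic $z$, the set $K\cap(z+\Z^m)$ has exactly $r$ points. They can be enumerated as $\Psi_1(z),\dots,\Psi_r(z)$ so that the following holds.
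\begin{enumerate}
\item[(a)] There are an action $k\mapsto\alpha_k$ of $\Z^m$ on $\{1,\dots,r\}$ and a permutation $\beta$ of this set such that
$$
\Psi_i(z+k)=\Psi_{\alpha_ki}(z),\qquad M\Psi_i(z)=\Psi_{\beta i}(\tT z),\qquad \beta\alpha_k=\alpha_{Lk}\beta .
$$
\item[(b)] The index $\iota(u)$, defined for generic $u\in K$ by $\Psi_{\iota(u)}(u)=u$, is locally constant on $\Int K$, and
\begin{equation}\label{eq:index}
\iota(Mu)=\alpha_{-d(u)}\,\beta\,\iota(u).
\end{equation}
\item[(c)] Suppose that $\Int K$ is connected, and that the vectors $L^j(d(u)-d(u'))$, with $j\ge0$ and generic $u,u'\in K$, generate~$\Z^m$. Then $r=1$.
\end{enumerate}
\end{Thm}

Transversality cannot be dropped, as the skew products of Veech~\cite{Ve} show.

\begin{Ex}
Let $\omega$ be irrational and $b\in(0,1)\setminus(\Z+\omega\Z)$. For $y\in[0,1)$ and $i\in\{0,1\}$ put $M(y+i)=\{y+\omega\}+i'$, where $i'=1-i$ if $y<b$, and $i'=i$ otherwise. The set $K=[0,2]$ is invariant, but the discontinuities $b$ and $b+1$ are congruent. Every iterate $M^n$, $n\ge1$, has a jump at~$b$, whereas (a) and (b) would force its two one-sided limits to agree.
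\end{Ex}

Theorem~\ref{t:cover} also gives a partial answer to Volk's question. Let $\Omega\subset\R^m$ be the union of compact sets $P_0,\dots,P_m$ that meet only along their boundaries. Let $M$ translate $P_i$ by a vector $w_i$ with $P_i+w_i\subset\Omega$, with any convention on the boundaries. The attractor of $M$ is $\bigcap_n\Omega_n$, where $\Omega_0=\Omega$ and $\Omega_{n+1}=\overline{M(\Omega_n)}$.

\begin{Cor}\label{c:volk}
Suppose that the sets $\partial P_i$ have finite $(m-1)$-dimensional Hausdorff measure. Then for almost every admissible $(w_0,\dots,w_m)$ the following holds: if the attractor has connected interior, it is a single tile for the lattice generated by the vectors $w_i-w_0$.
\end{Cor}

\section{Proofs}

We begin with the general statement.

\begin{proof}[Proof of Theorem~\ref{t:cover}]
Put $K_y=K\cap\pi^{-1}(y)$. Recall that all forward and all backward orbits of a minimal homeomorphism of a compact space are dense. The first step follows~\cite{V} and does not use transversality.

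\begin{Lm}\label{l:fibers}
There are an open ball $U\subset\T^m$ and continuous sections $s_1,\dots,s_r$ of $\pi$ over $U$, $r\ge1$, such that $K\cap\pi^{-1}U$ is the disjoint union of the open sets $s_i(U)$. For every generic $y$, the fiber $K_y$ has $r$ points and lies in $\Int K$, and $M:K_y\to K_{Ty}$ is a bijection.
\end{Lm}

\begin{proof}
Invariance gives $T^{-1}\pi K\subset\pi K$, so $\pi K=\T^m$. The set $\partial K$ is compact and nowhere dense, hence so is its projection. Take a small ball $U$ disjoint from $\pi\partial K$. Every lift of $U$ is either contained in $K$ or disjoint from it, which gives the sections.

If $y$ is generic, the two inclusions in Definition~\ref{d:inv} say that $M$ maps $K_y$ onto $K_{Ty}$. Thus $\#K_{T^ny}$ does not increase with~$n$. It equals $r$ whenever $T^ny\in U$, and this happens for arbitrarily large positive and negative~$n$. Hence it equals $r$ for all $n$, and the maps are bijections.

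Finally, choose $p\ge0$ with $T^{-p}y\in U$. The orbit of $s_i(T^{-p}y)$ avoids~$S$. So $M^p$ is an invertible affine map on a small neighborhood of this point, and sends that neighborhood into~$K$. Therefore $K_y\subset\Int K$.
\end{proof}

For $n\in\Z$ let $U_n=\pi^{-1}(T^{-n}U)$. The sets $U_n$ with $n\ge0$ cover $\R^m$, and so do those with $n\le0$. For generic $u\in K\cap U_n$ define the label $\lambda_n(u)\in\{1,\dots,r\}$ by
$$
M^nu=s_{\lambda_n(u)}(T^n\pi u),
$$
where negative powers refer to the bijections of Lemma~\ref{l:fibers}. The next lemma is the main point of the proof.

\begin{Lm}\label{l:key}
For every $n\ge0$, the function $\lambda_n$ is locally constant on $U_n\cap\Int K$.
\end{Lm}

\begin{proof}
Any point of this set lies in an open ball $B\subset U_n\cap U_{-p}\cap\Int K$ for some $p\ge0$. We show that $\lambda_n$ is constant on the generic points of~$B$.

There are finitely many pairs $(j,k)$, with $-p\le j<n$ and $k\in\Z^m$, for which $\tT^jB+k$ meets~$K$. Call such a pair \emph{singular at $z\in B$} if $\tT^jz+k\in S_K$. Let $Z\subset B$ be the set of points at which at least two pairs are singular. It is closed in $B$ and contains no generic points. It lies in a finite union of affine images of the sets from Definition~\ref{d:inv}, so its $(m-1)$-dimensional Hausdorff measure is zero.

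It follows that $B\setminus Z$ is connected. Indeed, for $m=1$ the set $Z$ is empty. For $m\ge2$ almost every line of a given direction misses~$Z$, so small neighborhoods of any two points of $B\setminus Z$ are joined by a segment in $B\setminus Z$. Thus it suffices to prove that $\lambda_n$ is constant near each $z_0\in B\setminus Z$.

For generic $z$ near $z_0$, consider the $r$ orbits that start at time $-p$ from the points $s_i(T^{-p}\pi z)$. Write the position of the $i$th orbit at time $j$ as $\tT^jz+k_{i,j}(z)$. Then
\begin{equation}\label{eq:k}
k_{i,j+1}(z)=Lk_{i,j}(z)+d\big(\tT^jz+k_{i,j}(z)\big),
\end{equation}
and the initial vectors $k_{i,-p}$ do not depend on~$z$. By Lemma~\ref{l:fibers}, the orbits stay in $K$, and the integer vectors $k_{1,j}(z),\dots,k_{r,j}(z)$ are distinct at every time~$j$.

Suppose that $(j,k)$ is not singular at $z_0$. Then either $\tT^jz+k\notin K$ for all $z$ near $z_0$, and no orbit uses this pair, or $d(\tT^jz+k)$ is constant near~$z_0$. At most one pair $(j_0,k_0)$ is singular at~$z_0$. By~\eqref{eq:k}, all the $k_{i,j}$ with $j\le j_0$ are independent of $z$, and at most one index $i_0$ satisfies $k_{i_0,j_0}=k_0$. Consequently,
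\begin{equation}\label{eq:others}
k_{i,j}(z)\ \text{ does not depend on $z$ for } i\ne i_0,\quad -p\le j\le n .
\end{equation}
If there is no singular pair or no such index, then~\eqref{eq:others} holds with any choice of~$i_0$.

At time $n$ the $r$ orbits lie in the $r$ sets $s_l(U)$, one in each. By~\eqref{eq:others}, the set reached by the $i$th orbit is independent of $z$ for $i\ne i_0$. Only one set remains, so the same is true for $i=i_0$.

At time $0$ exactly one orbit passes through the point $z\in K$, namely the one with $k_{i,0}(z)=0$. By~\eqref{eq:others}, either this is the same $i\ne i_0$ for all $z$, or it is $i_0$ for all~$z$. In both cases $\lambda_n(z)$ is constant near~$z_0$.
\end{proof}

For generic $z\in U_n\cap U_{n'}$, both $\lambda_n$ and $\lambda_{n'}$ enumerate $K_{\pi z}$. Let $\sigma_{n'n}(z)=\lambda_{n'}\lambda_n^{-1}$ be the resulting permutation. If $n\le n'$, then
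$$
\sigma_{n'n}(z)\,i=\lambda_{n'-n}\big(s_i(T^n\pi z)\big),
$$
so by Lemma~\ref{l:key} all the $\sigma_{n'n}$ are locally constant on $U_n\cap U_{n'}$. They satisfy the cocycle identity at generic points, hence everywhere. Thus they are the transition functions of an $r$-sheeted covering of~$\R^m$. This covering is trivial, since $\R^m$ is simply connected. In other words, there are locally constant permutations $\tau_n(z)$, $z\in U_n$, with $\tau_{n'}=\sigma_{n'n}\tau_n$. For generic $z\in U_n$ define $\Psi_i(z)\in K_{\pi z}$ by
$$
\lambda_n(\Psi_i(z))=\tau_n(z)\,i .
$$
The result does not depend on~$n$.

Call an enumeration $(\Psi_i)$ of the generic fibers \emph{flat} if $\lambda_n\circ\Psi_i$ is locally constant on $U_n$ for all $n$ and~$i$. We have just constructed one. Any two flat enumerations differ by a permutation that is locally constant on $\R^m$, hence constant. Now, $z\mapsto\Psi_i(z+k)$ is flat, and so is $z\mapsto M\Psi_i(\tT^{-1}z)$, because $\lambda_n\circ M=\lambda_{n+1}$. This gives $\alpha_k$ and $\beta$, and clearly $\alpha_{k+k'}=\alpha_k\alpha_{k'}$. Computing $M\Psi_i(z+k)$ in two ways, we get $\beta\alpha_k=\alpha_{Lk}\beta$. This proves~(a).

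On $U_n$ we have $\iota(u)=\tau_n(u)^{-1}\lambda_n(u)$, so $\iota$ is locally constant on $\Int K$ by Lemma~\ref{l:key}. Moreover,
$$
Mu=\Psi_{\beta\iota(u)}(\tT u)=\Psi_{\beta\iota(u)}\big(Mu-d(u)\big),
$$
which gives~\eqref{eq:index} and proves~(b).

Under the assumptions of (c), the index $\iota$ takes the same value $i$ at all generic points of~$K$. By~\eqref{eq:index}, $\alpha_{d(u)}i=\beta i$ at these points. Hence the stabilizer $\Lambda\subset\Z^m$ of $i$ contains all the differences $d(u)-d(u')$. As $\Z^m$ is abelian, $\Lambda$ is also the stabilizer of~$\beta i$, and the relation $\beta\alpha_k=\alpha_{Lk}\beta$ yields $L\Lambda\subset\Lambda$. So $\Lambda=\Z^m$. If now $u$ and $u+k$ are generic points of $K$, then $u+k=\Psi_i(u+k)=\Psi_i(u)=u$. Thus $r=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:volk}]
For almost every tuple we can choose coordinates in which $w_i-w_0=\be_i$, and then the rotation of $\T^m$ by $\omega=w_0$ is minimal. Put $L=\Id$ and $S=\bigcup\partial P_i$, and extend $d$ by zero outside~$\Omega$. The attractor $K$ is invariant. Indeed, $M(K)\subset K$, and every $u\in K$ is a limit of points $M(z_n)$ with $z_n\in\Omega_n$. An accumulation point $z$ of $(z_n)$ lies in $K$ and satisfies $u\in\tT z+\Z^m$, with $u=Mz$ if $z\notin S$.

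By Fubini's theorem, the integral over $t\in\R^m$ of the $(m-1)$-dimensional measure of $S\cap(S-t)$ is zero, since $\Leb(S)=0$. A nontrivial integer combination of the $w_i$ avoids any given null set for almost every tuple. Hence $K$ is transversal for almost every tuple.

Along a generic orbit in $K$ the averages of $d$ tend to $-\omega$. So the value $\be_i$ has frequency $-\omega_i$, and the value $0$ has frequency $1+\sum\omega_i$. These numbers are irrational, so all the values occur, and Theorem~\ref{t:cover}(c) applies.
\end{proof}

We now return to the modulator~\eqref{eq:M}. Here $S=\{\ell=c\}$, and $d$ takes the values $0$ and~$-\one$. The $j$th coordinate of $\tT^nz$ is a polynomial in $n$ of degree $j$ with leading coefficient $x/j!$. By Weyl's theorem on polynomials with an irrational leading coefficient, for every $z$ and every integer $Q\ge1$,
\begin{equation}\label{eq:weyl}
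(n,\tT^nz)\ \text{ is equidistributed in }\ \Z/Q\Z\times\R^m/Q\Z^m .
\end{equation}
In particular, $T$ is minimal.

\begin{proof}[Proof of Theorem~\ref{t:formula}]
First, the limit set $K$ of any bounded orbit is invariant. The inclusion $M(K\setminus S)\subset K$ follows from continuity off~$S$. If $u_{n_i}\to u$, pass to a subsequence along which $u_{n_i-1}\to z\in K$. Then $u\in\tT z+\Z^m$, and $u=Mz$ if $z\notin S$.

Next, $K$ is transversal. For $n=0$ and $k\ne0$, the set in Definition~\ref{d:inv} is empty by non-resonance. For $n\ge1$ we have
$$
\ell(L^n\be_m)=\ell(\be_m)\ne0,\qquad \ell(L^n\be_{m-1})=\ell(\be_{m-1})+n\,\ell(\be_m).
$$
So the forms $\ell$ and $\ell\circ L^n$ are not proportional, and the set lies in an affine subspace of codimension two. Thus Theorem~\ref{t:cover} applies, and $K$ is an $r$-fold tile. We keep the notation of its proof. For $Q=r!$ the maps $\Psi_i$ are $Q\Z^m$-periodic, and $\beta^Q=\Id$.

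Choose $P$ with $\T^m=\bigcup_{p=0}^PT^pU$, and put
$$
D=\bigcup_{j=1}^{P}\tT^jS_K+\Z^m .
$$
This set is closed. Any bounded part of it lies in finitely many hyperplanes, which are not parallel to $\be_m$ since $L\be_m=\be_m$.

We claim that $\Psi_i-\Id$ is locally constant on $\R^m\setminus D$. Given $z_0\notin D$, take $0\le p\le P$ with $T^{-p}\pi z_0\in U$, and write
$$
\Psi_i(z)=M^p\,\Psi_{\beta^{-p}i}(\tT^{-p}z).
$$
The map $\Psi_{\beta^{-p}i}-\Id$ is locally constant on $U_0$, by flatness. As $z\to z_0$, the points to which $M$ is successively applied converge, by induction, to points of $K$ over $T^{-p}\pi z_0,\dots,T^{-1}\pi z_0$. None of these limits lies in $S$, because $z_0\notin D$. So all $p$ digits are constant near $z_0$, which proves the claim.

Extend $\Psi_i$ to $\R^m\setminus D$ by continuity. Let $\be=\pm\be_m$, with the sign chosen so that $\ell(\be)>0$, and for $z\in D$ put $\Psi_i(z)=\lim_{\eps\to0+}\Psi_i(z+\eps\be)$. The extended maps are still $Q\Z^m$-periodic, take values in $K$, and satisfy $\Psi_i(z)-z\in\Z^m$.

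The sequence $\pi u_n$ visits a closed ball inside $U$ infinitely often. So the orbit accumulates at a point of the open set $K\cap U_0$, and therefore enters this set at some time~$n_0$. To simplify notation, let $n_0=0$. Let $i$ be the value of $\iota$ near~$u_0$. For generic $z$ near $u_0$ we have
\begin{equation}\label{eq:generic}
M^nz=M^n\Psi_i(z)=\Psi_{\beta^ni}(\tT^nz).
\end{equation}
Fix $n$. By the convention for ties in~\eqref{eq:M}, for all small $\eps>0$ we have
$$
M^j(u_0+\eps\be)=u_j+\eps\be\notin S\quad(0\le j\le n),\qquad \tT^nu_0+\eps\be\notin D .
$$
Thus we may let $z\to u_0+\eps\be$ in~\eqref{eq:generic}, and then let $\eps\to0+$. This gives~\eqref{eq:formula} with $F_a=\Psi_{\beta^ai}$.

Finally, finitely many hyperplanes cut $(0,Q)^m$ into open convex cells $C$ that miss~$D$, and each $F_a$ is a translation on each cell. By~\eqref{eq:formula} and~\eqref{eq:weyl},
\begin{equation}\label{eq:cells}
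K=\bigcup_{a,\,C}\overline{F_a(C)},
\end{equation}
which is a finite union of convex polytopes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mse}]
Equip $\Z/Q\Z\times\T^m$ with the Haar probability measure. Let $G(a,y)$ be the last coordinate of $F_a(Qy)$, and let $V$ be the unitary operator
$$
(Vf)(a,y)=f\big(a+1,\,Ly+\tfrac xQ\one\big).
$$
The functions $G\cdot V^kG$ are Riemann integrable. So~\eqref{eq:formula} and~\eqref{eq:weyl} show that $\mu$ exists and is the spectral measure of $G$ with respect to~$V$. The $m$th difference of $(v_n)$ is a shift of $(x-q_n)$. Hence $\mathcal{E}_N$ exists as well, and
\begin{equation}\label{eq:EN}
N^{2m+2}\mathcal{E}_N=\int_\T|P_N(e(\theta))|^2\,d\mu(\theta),\qquad P_N(t)=(1-t^N)^m\sum_{j=0}^{N-1}t^j .
\end{equation}

Denote by $\widehat G_a(\xi)$, $\xi\in\Z^m$, the Fourier coefficients of $G(a,\cdot)$.

\begin{Lm}\label{l:fourier}
There is $C$ such that, for all $a$ and all $n\in\Z$,
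$$
\sum_{\xi'\in\Z^{m-1}}|\xi'|^2\,|\widehat G_a(\xi',n)|^2\le C,\qquad n^2\,|\widehat G_a(n\be_1)|\le C .
$$
\end{Lm}

\begin{proof}
Write $y=(y',t)$. By Theorem~\ref{t:formula}, in a neighborhood of the unit cube the bounded function $G(a,y',t)-Qt$ is locally constant outside finitely many graphs of affine functions of~$y'$. For small $h$, the segment from $(y',t)$ to $(y'+h,t)$ meets these graphs only for $t$ in a set of measure $O(|h|)$. Therefore
$$
\int_0^1|G(a,y'+h,t)-G(a,y',t)|\,dt=O(|h|)
$$
uniformly in~$y'$. So the functions $y'\mapsto\int_0^1G(a,y',t)e(-nt)\,dt$ on $\T^{m-1}$ are Lipschitz, with a constant independent of~$n$. Parseval's identity for their gradients gives the first bound.

Let $\overline G(a,y_1)$ be the average of $G$ over $y_2,\dots,y_m$. It is Lipschitz, by the case $n=0$. It is also piecewise polynomial with finitely many pieces, being a finite sum of integrals of affine functions over slices of polytopes. Its derivative thus has bounded variation, which gives the second bound.
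\end{proof}

As in~\cite{GT2}, we split $G=\overline G+G_\perp$. The function $\overline G$ lies in the closed span of the eigenfunctions $e(ba/Q+ny_1)$ of $V$, whose eigenvalues are $e((b+nx)/Q)$. It contributes a pure point measure $\mu_{\mathrm{pp}}$ to~$\mu$.

The orthogonal complement of this span corresponds to the frequencies $\xi\notin\Z\be_1$. For such $\xi$, let $j\ge2$ be the last index with $\xi_j\ne0$, and put $\kappa(\xi)=\lfloor\xi_{j-1}/\xi_j\rfloor$. The operator $V$ replaces $\xi$ by $L^{\top}\xi$. This preserves $j$ and $\xi_j$, and adds $\xi_j$ to $\xi_{j-1}$, so it increases $\kappa$ by one. Let $\mH_l$ be the closed span of the functions $f(a)e(\xi\cdot y)$ with $\kappa(\xi)=l$. Then $V\mH_l=\mH_{l+1}$, and the map
$$
\sum_lV^lh_l\ \longmapsto\ \sum_le(l\theta)\,h_l,\qquad h_l\in\mH_0,
$$
identifies $\bigoplus_l\mH_l$ with $L^2(\T,\mH_0)$. It turns $V$ into multiplication by~$e(\theta)$. If $\Phi$ is the image of $G_\perp$, we obtain
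$$
\mu=\mu_{\mathrm{pp}}+\rho(\theta)\,d\theta,\qquad \rho(\theta)=\|\Phi(\theta)\|_{\mH_0}^2 .
$$
For $\xi=(\xi',n)$ we have $|\kappa(\xi)|\le1+|\xi'|/\max(1,|n|)$. By Lemma~\ref{l:fourier}, the sum $\sum_\xi\kappa(\xi)^2|\widehat G_a(\xi)|^2$ is finite. This means that $\Phi$ is absolutely continuous with $\Phi'\in L^2(\T,\mH_0)$. In particular, $\rho$ is continuous.

Suppose that $\rho(0)=0$. Then Hardy's inequality gives
$$
\int_{-1/2}^{1/2}\frac{\|\Phi(\theta)\|_{\mH_0}^2}{\theta^2}\,d\theta\le4\int_{-1/2}^{1/2}\|\Phi'(\theta)\|_{\mH_0}^2\,d\theta<\infty .
$$
So $\Phi/(e(\theta)-1)$ is square integrable, that is, $G_\perp=Vh-h$ for some $h\in L^2$. Taking the real part, we may assume that $h$ is real. Since $G(a,y)-Qy_m\in\Z$, the function $W=e(h)$ satisfies
$$
VW=e(Qy_m)\,e(-\overline G)\,W .
$$
Let $W_n$ be the component of $W$ of frequency $n$ in the variable~$y_m$. Both $V$ and multiplication by $e(-\overline G)$ are isometries that preserve this frequency; here we use $m\ge2$. Hence $\|W_{n+Q}\|_2=\|W_n\|_2$ for all $n$, which forces $W=0$. This contradicts $|W|=1$, and so $\rho(0)>0$.

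It remains to evaluate~\eqref{eq:EN}. The coefficients of $P_N$ are the numbers $(-1)^i\binom mi$, each repeated $N$ times. Thus
$$
\int_\T|P_N(e(\theta))|^2\,d\theta=\binom{2m}mN,\qquad |P_N(e(\theta))|^2\le\frac{4^m}{\sin^2\pi\theta}.
$$
Since $\rho$ is continuous, its contribution to~\eqref{eq:EN} is $\binom{2m}m\rho(0)N+o(N)$. An atom at $0$ contributes nothing, and the atoms at $b/Q\ne0$ contribute $O(1)$. For $n\ne0$, the atom at $(b+nx)/Q$ has mass $O(n^{-4})$ by Lemma~\ref{l:fourier}, and lies at distance at least $\|nx\|/Q$ from~$0$. Under~\eqref{eq:dioph}, these atoms together also contribute $O(1)$. Dividing by $N$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
By Lemma~\ref{l:fibers}, $M$ is a bijection of the set of generic points of~$K$. Since $\det L=1$, it preserves the Lebesgue measure on~$K$. If $K$ is a single tile, then $\pi$ is an isomorphism of $(K,\Leb,M)$ with $(\T^m,\Leb,T)$. The eigenvalues of the latter system are the numbers $e(nx)$, as the decomposition in the previous proof shows for $Q=1$. Note that this implication does not use non-resonance.

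Conversely, let $r>1$, and let $\Gamma$ be the group generated by $\beta$ and the~$\alpha_k$. It acts transitively on $\{1,\dots,r\}$. Indeed, by~\eqref{eq:cells}, almost every point of $K$ has the form $\Psi_{\beta^ai}(z)$ with one fixed $i$, so its index belongs to the $\Gamma$-orbit of~$i$. On the other hand, for each $l$ the points $\Psi_l(z)$ form a set of positive measure, and their indices belong to the $\Gamma$-orbit of~$l$.

Since $\beta\alpha_k\beta^{-1}\alpha_k^{-1}=\alpha_{(L-\Id)k}$ and $(L-\Id)^m=0$, the finite group $\Gamma$ is nilpotent. The stabilizer of $i$ is a proper subgroup, so it is contained in a normal subgroup of prime index. Hence there is a nontrivial character $\chi$ of $\Gamma$ for which $\vartheta(\gamma i)=\chi(\gamma)$ is a well-defined function on $\{1,\dots,r\}$. The character $k\mapsto\chi(\alpha_k)$ is trivial on $(L-\Id)\Z^m=\{k\in\Z^m\mid k_1=0\}$. Therefore
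$$
\chi(\alpha_k)=e(sk_1),\qquad\chi(\beta)=e(t)
$$
for some $(s,t)\in\mathbb{Q}^2\setminus\Z^2$. For generic $z\in K$ put $f(z)=\vartheta(\iota(z))\,e(sz_1)$. The first coordinate of $Mz$ is $z_1+x+d_1(z)$, so~\eqref{eq:index} gives
$$
f(Mz)=e(sx+t)\,f(z).
$$
As $x$ is irrational, this eigenvalue is not of the form $e(nx)$.

For the last statement, notice that both digits occur along any generic orbit in $K$, since otherwise its first coordinate would be unbounded. The vectors $(L-\Id)^j\one$, $0\le j<m$, form a unitriangular matrix, so they generate~$\Z^m$. Thus Theorem~\ref{t:cover}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
For small $x$ the ones in the output are rare, and the modulator is close to a flow with impulses. We will find an attracting cycle of this flow that has two impulses per period.

Use the coordinates $X=(z_1,xz_2,x^2z_3)$. A step with digit $q$ is
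$$
X_1'=X_1+x-q,\qquad X_2'=X_2+xX_1',\qquad X_3'=X_3+xX_2' .
$$
On bounded sets, a step with $q=0$ differs by $O(x^2)$ from the time $x$ map of the flow $\dot X=(1,X_1,X_2)$. A step with $q=1$ is $X\mapsto X-\be_1+O(x)$. Also, $\ell=w+O(x)$, where $w(X)=\frac18X_1+X_2+X_3$.

Take a point of the plane $w=0$ with $(X_1,X_2)=(\xi,\eta)$, subtract $\be_1$, and follow the flow. After time $t$,
\begin{equation}\label{eq:w}
w=-\frac18+\Big(\xi+\eta-\frac78\Big)t+\frac\xi2\,t^2+\frac16\,t^3 .
\end{equation}
For $\xi>0$ this function is convex on $t\ge0$ and negative at $0$. So it has a unique positive root $t=t(\xi,\eta)$, and this root is simple. The return map to the plane is
$$
\mP(\xi,\eta)=\Big(\xi-1+t,\ \eta+(\xi-1)t+\frac{t^2}2\Big).
$$
Let $p_1=(\frac34,\frac7{48})$ and $p_2=(\frac14,\frac7{48})$. At $p_1$ the root is $t=\frac12$, with $\dot w=\frac{25}{48}$. At $p_2$ it is $t=\frac32$, with $\dot w=\frac{49}{48}$. It follows that $\mP(p_1)=p_2$ and $\mP(p_2)=p_1$. Differentiating~\eqref{eq:w}, we get $\dot w\,dt=-(t+t^2/2)\,d\xi-t\,d\eta$, and hence
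$$
\mP'(p_1)=\frac1{25}\begin{pmatrix}-5&-24\\5&19\end{pmatrix},\qquad
\mP'(p_2)=\frac1{49}\begin{pmatrix}-77&-72\\-21&-5\end{pmatrix}.
$$
The product
$$
(\mP^2)'(p_1)=\frac1{1225}\begin{pmatrix}25&480\\80&409\end{pmatrix}
$$
has norm less than $\frac12$ with respect to the maximum norm on~$\R^2$. Fix a small $\delta>0$, independent of~$x$. Then $\mP^2$ maps the ball of radius $\delta$ about $p_1$ into the ball of radius~$\delta/2$.

Let $\mathcal{B}$ be the set of states with $0\le\ell\le2x$ and with $(X_1,X_2)$ within $\delta$ of~$p_1$. It has nonempty interior. A state in $\mathcal{B}$ produces the digit $1$, after which $\ell=-\frac18+O(x)$. The orbit then produces zeros and follows the flow with error $O(x)$. The trajectory of the flow stays in $\{w<0\}$ until it crosses $w=0$ transversally. So the next digit $1$ occurs at a state that is $O(x)$-close to the one prescribed by~$\mP$. At that state $0\le\ell\le2x$, since near the crossing one step increases $\ell$ by $x\dot w+O(x^2)<2x$. Repeating this argument once more, we find that the following digit $1$ occurs within $\delta/2+O(x)$ of~$p_1$. For small $x$ the orbit is back in~$\mathcal{B}$.

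Thus every orbit that starts in $\mathcal{B}$ is bounded. It stays within $O(\delta+x)$ of two arcs of the flow, ending at $p_1$ and $p_2$, and passes from one arc to the other exactly when $q_n=1$. The first integral $X_2-X_1^2/2$ takes different values on these arcs, so they are at a positive distance from each other. On the closure of the orbit put $f(z)=\pm e(z_1/2)$, where the sign records the nearer arc. This function is continuous, and
$$
f(u_{n+1})=(-1)^{q_n}\,e\big((x-q_n)/2\big)\,f(u_n)=e(x/2)\,f(u_n).
$$
By continuity, $f\circ M=e(x/2)f$ on $K\setminus S$. So $e(x/2)$ is an eigenvalue of $(K,\Leb,M)$. By the first paragraph of the proof of Theorem~\ref{t:single}, the set $K$ is not a single tile.
\end{proof}

\end{document}
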